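\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\obs}{obs}

\title{Simple lower bounds on the obstacle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em obstacle number} of a graph is the least number of connected obstacles among which its vertices can be placed in the plane so that two vertices see each other exactly when they are adjacent. Mukkamala, Pach, and P\'alv\"olgyi proved that some graphs on $n$ vertices have obstacle number $\Omega(n/\log n)$. We give a short proof of their theorem from first principles. A second short argument, which uses the classical bound on the number of order types, improves the estimate to $\Omega(n)$.
\end{abstract}

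\section{Introduction}

An {\em obstacle} is a connected subset of the plane, for instance a polygon. An {\em obstacle representation} of a graph $G$ consists of a family of obstacles and a placement of the vertices in {\em general position} (distinct points, no three collinear), such that two vertices are adjacent if and only if the closed segment between them misses every obstacle. The {\em obstacle number} $\obs(G)$ is the least number of obstacles in such a representation. We identify vertices with points, and pairs of vertices with segments.

This parameter is due to Alpert, Koch, and Laison \cite{AKL}, who showed that it is unbounded. Pach and Sar{\i}\"oz \cite{PS} proved that only $2^{o(n^2)}$ graphs on $n$ vertices have obstacle number below any fixed constant, and Mukkamala, Pach, and Sar{\i}\"oz \cite{MPS} obtained the lower bound $\Omega(n/\log^2 n)$. The subject of this note is the following theorem of Mukkamala, Pach, and P\'alv\"olgyi \cite{MPP}.

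\begin{theorem}\label{main}
For every $n$, some graph $G$ on $n$ vertices satisfies
$$\obs(G)\ge\Omega(n/\log n).$$
\end{theorem}

The proof in \cite{MPP} cuts a representation of a random graph into vertical strips and applies, in each strip, an upper bound on the number of graphs with obstacle number one. That bound rests on two substantial results: the estimate of Arkin et al.\ \cite{AHKMN} for the complexity of a face in an arrangement of segments, and the estimate of Goodman and Pollack \cite{GP} for the number of order types. A variant in Mukkamala's thesis \cite{M} uses instead the $2^{o(n^2)}$ bound of \cite{PS}, which relies on the extremal theory of hereditary graph properties.

We keep the strips and the random graph, but need none of these results. The point is to remember the left-to-right order of the vertices. By an observation of Chaplick, Lipp, Park, and Wolff \cite{CLPW}, which we reprove in a few lines, one ordered pattern on six vertices already traps an obstacle. A union bound, as in Erd\H{o}s's lower bound for Ramsey numbers \cite{E}, finds this pattern in every strip. The proof works for almost all graphs, as does the original one. It gives a much smaller constant factor, and it does not yield the enumeration bounds of \cite{MPP}, which it bypasses.

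Theorem~\ref{main} was improved to $\Omega(n/(\log\log n)^2)$ by Dujmovi\'c and Morin \cite{DM}, and to $\Omega(n/\log\log n)$ by Balko et al.\ \cite{B+}, who also obtained a linear bound for {\em convex} obstacles. Both improvements for general obstacles start from an enumeration of the graphs with small obstacle number. Our second theorem removes the remaining factor; to our knowledge, it is new. The only outside result in its proof is the bound of Goodman and Pollack.

\begin{theorem}\label{linear}
Almost all graphs $G$ on $n$ labeled vertices satisfy
$$\obs(G)>n/200.$$
\end{theorem}

In the other direction, Balko, Cibulka, and Valtr \cite{BCV} showed that $\obs(G)=O(n\log n)$ for all graphs on $n$ vertices, and that $\obs(G)=O(n)$ if the chromatic number is bounded. We will see that the latter bound is tight already for $3$-colorable graphs.

Theorems~\ref{main} and~\ref{linear} are proved in Sections~\ref{sec:main} and~\ref{sec:linear}, independently of each other.

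\section{Proof of Theorem \ref{main}}\label{sec:main}

Obstacles are connected and miss the edges. Hence, in every obstacle representation,

\medskip
$(*)$ an obstacle that meets a polygon bounded by edges of the graph lies in the interior of that polygon.
\medskip

Call a sequence $(v_1,\ldots,v_6)$ of distinct vertices an {\em octahedron} if $v_1v_4$, $v_2v_5$, $v_3v_6$ are non-edges and the other twelve pairs are edges. The next lemma and its proof are essentially those of \cite[Lemma~4(b)]{CLPW}; the last step also appears in \cite{BCFGHW}.

\begin{lemma}\label{trap}
If the vertices of an octahedron $(v_1,\ldots,v_6)$ have increasing $x$-coordinates in an obstacle representation, then their convex hull contains an obstacle.
\end{lemma}

\begin{proof}
A vertical line between $v_3$ and $v_4$ crosses all three non-edges, but only two sides of the convex hull. So some non-edge $pq$ is not a side of the hull, and two of the other four vertices, $r$ and $s$, lie on opposite sides of the line $pq$. Both are adjacent to $p$ and to $q$. The triangles $pqr$ and $pqs$ therefore form a quadrilateral that is bounded by four edges and contains the segment $pq$. By $(*)$, any obstacle that meets $pq$ lies inside this quadrilateral.
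\end{proof}

Let $G(n,1/2)$ denote the random graph on $n$ labeled vertices in which the pairs are edges independently with probability $1/2$.

\begin{lemma}\label{random}
Let $n\ge 2$ and $k=\lceil 2^{25}\ln n\rceil+1$. With probability at least $1-n^{-k}$, every sequence of $k$ distinct vertices of $G(n,1/2)$ has an octahedron as a subsequence.
\end{lemma}

\begin{proof}
Take a maximal family $\mathcal F$ of $6$-element subsets of $\{1,\ldots,k\}$, any two of which share at most one element. By maximality, every $6$-element subset contains one of the $15|\mathcal F|$ pairs covered by members of $\mathcal F$. Thus $15|\mathcal F|\binom{k-2}{4}\ge\binom k6$, that is, $|\mathcal F|\ge k(k-1)/450$.

Fix a sequence of $k$ distinct vertices. Each member of $\mathcal F$ selects a subsequence, which is an octahedron with probability $2^{-15}$. These events are independent, since they concern disjoint sets of pairs. The probability that none of them occurs is
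$$(1-2^{-15})^{|\mathcal F|}\le e^{-k(k-1)/2^{24}}\le n^{-2k},$$
and there are at most $n^k$ sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ have the property in Lemma~\ref{random}, and take any obstacle representation of $G$, rotated so that the vertices have distinct $x$-coordinates. List the vertices from left to right, and cut off $\lfloor n/k\rfloor$ consecutive blocks of $k$ vertices each. Every block has an octahedron as a subsequence, so its convex hull contains an obstacle, by Lemma~\ref{trap}. These hulls are pairwise disjoint. Hence $\obs(G)\ge\lfloor n/k\rfloor=\Omega(n/\log n)$.
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{sec:linear}

The {\em order type} of a labeled point set in general position records, for each ordered triple of points, whether it is oriented clockwise or counterclockwise.

\medskip
\noindent{\bf Theorem A.} [Goodman, Pollack \cite{GP}] {\em Sets of $N$ labeled points in general position in the plane have at most $2^{O(N\log N)}$ different order types.}
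\medskip

Like Dujmovi\'c and Morin \cite{DM}, we will take a union bound over the possible types of the vertex set alone, leaving out the corners of the obstacles. A convex obstacle hides a single angular interval from each vertex, and convex obstacles are correspondingly easier to encode; see \cite{MPP,B+}. We show that, in the presence of a vertex adjacent to all others, arbitrary obstacles behave almost as well.

Let $H$ be a graph on a labeled set $V$ of $2m$ vertices, and let $H^+$ be obtained from $H$ by adding a vertex $u$ adjacent to all of $V$. Fix a representation of $H^+$ with at most $h$ obstacles. As a directed line turns about $u$ through $180$ degrees, the points of $V$ change sides one at a time, and in the end the two sides have been exchanged. So some line $\ell$ through $u$ misses $V$ and splits it into two sets, $A$ and $B$, of size $m$. Rotate the plane so that $\ell$ is vertical and $A$ is on its left.

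Fix $v\in V$. For each of the $m$ vertices $w$ on the other side of $\ell$, let $x_w$ be the point where the segment $vw$ crosses $\ell$. By general position, these points differ from each other and from $u$. Listing them from bottom to top gives a linear order on these $m$ vertices, which we call the {\em order of $v$}. In this order, $w$ precedes $w'$ exactly when $(v,w,w')$ is counterclockwise if $v\in A$, and clockwise if $v\in B$. Thus all these orders are determined by $(A,B)$ and the order type of $V$.

\begin{lemma}\label{intervals}
To each $v\in V$ one can assign a union $S_v$ of at most $2h$ intervals in the order of $v$, so that $a\in A$ and $b\in B$ are non-adjacent if and only if $b\in S_a$ or $a\in S_b$.
\end{lemma}

\begin{proof}
Fix $v\in V$, an obstacle $O$, and one of the two rays into which $u$ divides $\ell$. Let $W$ be the set of those $w$ for which $x_w$ lies on this ray and $O$ meets the closed segment $vx_w$. No element of $W$ is adjacent to $v$. We claim that the same is true of the smallest (possibly empty) interval containing $W$ in the order of $v$.

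Otherwise, there are $w_1,w_2\in W$ and a neighbor $w$ of $v$ such that $u,x_{w_1},x_w,x_{w_2}$ lie on $\ell$ in this order (Figure~\ref{fig}). The triangle $T=uvw$ is bounded by edges. It contains $v$, $u$, and $x_w$, and hence the segment $vx_{w_1}$. By $(*)$, the obstacle $O$ lies in the interior of $T$. But the line $vw$ separates $x_{w_2}$ from $u$, so the segment $vx_{w_2}$ misses the interior of $T$. This contradicts $w_2\in W$ and proves the claim.

Let $S_v$ be the union of these intervals over all obstacles and both rays. It contains no neighbor of $v$. Conversely, if $a\in A$ and $b\in B$ are non-adjacent, then some obstacle meets one of the two closed segments into which $\ell$ divides $ab$, and so $b\in S_a$ or $a\in S_b$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\filldraw[fill=black!12,thick] (0,0) -- (-3,1) -- (1.5,2.5) -- cycle;
\draw (0,-0.6) -- (0,4.1) node[above] {$\ell$};
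\draw[dashed] (-3,1) -- (2.4,1);
\draw[dashed] (-3,1) -- (1.2,3.8);
\fill (0,0) circle (2pt) node[right] {$u$};
\fill (-3,1) circle (2pt) node[left] {$v$};
\fill (1.5,2.5) circle (2pt) node[right] {$w$};
\fill (2.4,1) circle (2pt) node[right] {$w_1$};
\fill (1.2,3.8) circle (2pt) node[right] {$w_2$};
\fill (0,1) circle (1.2pt) node[below left] {$x_{w_1}$};
\fill (0,2) circle (1.2pt) node[above left] {$x_w$};
\fill (0,3) circle (1.2pt) node[above left] {$x_{w_2}$};
\node at (0.4,1.55) {$T$};
\end{tikzpicture}
\caption{If $vw$ is an edge, then no obstacle meets both $vx_{w_1}$ and $vx_{w_2}$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{linear}]
Define the {\em code} of a representation of $H^+$ as above to consist of the partition $(A,B)$, the order type of $V$, and the sets $S_v$. By Lemma~\ref{intervals}, the code determines which of the $m^2$ pairs between $A$ and $B$ are edges.

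Put $h=\lfloor m/40\rfloor$. Given the order of $v$, the set $S_v$ is determined by the at most $4h$ positions at which one enters or leaves it while scanning that order. The standard inequality $\sum_{j\le d}\binom mj\le(em/d)^d$, valid for $0<d\le m$, shows that the number of possibilities for $S_v$ is at most
$$\sum_{j\le m/10}\binom mj\le(10e)^{m/10}<2^{0.48m}.$$
By Theorem~A, the number of possible codes, over all graphs $H$ on $V$, is therefore at most
$$2^{2m}\cdot 2^{O(m\log m)}\cdot(2^{0.48m})^{2m}=2^{0.96m^2+O(m\log m)}.$$
A uniformly random graph $H$ on $V$ agrees with any given code with probability $2^{-m^2}$. Consequently,
$${\rm Prob}\,[\obs(H^+)\le m/40]\le 2^{-0.04m^2+O(m\log m)}=o(1).$$

Now let $G=G(n,1/2)$ and $m=\lfloor n/5\rfloor$, and fix a vertex $u$. With probability $1-o(1)$, it has at least $2m$ neighbors. Conditioned on any such neighborhood, the first $2m$ neighbors induce a uniformly random graph $H$, and $H^+$ is an induced subgraph of $G$. A representation of $G$ restricts to one of $H^+$, so with probability $1-o(1)$ we have $40\obs(G)\ge m+1>n/5$.
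\end{proof}

The same count applies to a random bipartite graph $H$.

\begin{corollary}
For every $n$, some $3$-colorable graph $G$ on $n$ vertices satisfies $\obs(G)\ge\Omega(n)$.
\end{corollary}

\begin{proof}
Split $V$ into two fixed classes $X$ and $Y$ of size $m$, and join the pairs between them independently with probability $1/2$ to form $H$. Then $H^+$ is $3$-colorable. If $|X\cap A|=j$, then the partition $(A,B)$ separates $j^2+(m-j)^2\ge m^2/2$ of the pairs between $X$ and $Y$. Hence $H$ agrees with a given code with probability at most $2^{-m^2/2}$. For $h=\lfloor m/120\rfloor$, each $S_v$ can be chosen in at most $(30e)^{m/30}<2^{0.22m}$ ways, so there are at most $2^{0.44m^2+O(m\log m)}$ codes. Thus, for large $m$, some choice of $H$ has $\obs(H^+)>m/120$. This settles the case $n=2m+1$. For $n=2m+2$, add an isolated vertex.
\end{proof}

\end{document}
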